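\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathcal P}
\def\XX{\mathcal X}
\def\ZZ{\mathcal Z}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bh{\mathbf h}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\ed{\mathfrak e}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Two Rado-type theorems]{Two Rado-type theorems for polynomial systems in integers and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A question of Erd\H os, Roth, S\'ark\"ozy and S\'os was answered by the following result of Khalfalah and Szemer\'edi \cite{KS}.

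\begin{Thm}\label{ks}
If a non-constant $\psi\in\Z[z]$ has positive leading coefficient and takes an even value, then every finite coloring of $\Z^+$ has distinct $x,y$ of the same color with $x+y\in\psi(\Z)$.
\end{Thm}

Write $\PP$ for the set of primes. For coprime positive integers $b_0,W_0$, put
$$
\Lambda_{b_0,W_0}=\{z\geq1:\ W_0z+b_0\in\PP\}.
$$
Li and Pan \cite{LP} showed that the argument of $\psi$ can be taken in $\Lambda_{b_0,W_0}$, and $x,y$ in $\PP$, unless a congruence prevents it.

These results treat one equation in two colored unknowns. For linear equations, on the other hand, Rado \cite{Rado} settled all systems at once. A matrix satisfies the \emph{columns condition} over a field $K$ if its columns can be divided into blocks $C_1,\ldots,C_\ell$ so that the sum of each block lies in the $K$-span of the columns in the earlier blocks. (For $C_1$ the sum must be zero.) Rado proved that $A\bx=0$ has a monochromatic solution in every finite coloring of $\Z^+$ exactly when $A$ satisfies this condition over $\Q$.

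Our first aim is such a criterion for the systems
\begin{equation}\label{sys}
A\bx=\bc_0+\psi_1(z_1)\bc_1+\cdots+\psi_m(z_m)\bc_m .
\end{equation}
Here $m\geq1$, $A$ is an integer matrix with columns $\ba_1,\ldots,\ba_s$, the $\bc_j$ are integer vectors, and the $\psi_j\in\Z[z]$ are non-constant with positive leading coefficients. We assume that
\begin{equation}\label{rank}
\text{the rows of $A$ stay independent when any one column is deleted.}
\end{equation}
This says that (\ref{sys}) imposes no equation on the $z_j$, and that the $z_j$ determine no $x_i$. Without (\ref{rank}), the problem would include the partition regularity of Pythagorean triples.

Let $\XX$ be $\Z^+$ or $\PP$, and let $\ZZ$ be $\Z^+$ or $\Lambda_{b_0,W_0}$. Call (\ref{sys}) \emph{regular over $(\XX,\ZZ)$} if, for every finite coloring of $\XX$, it has solutions with $x_1,\ldots,x_s\in\XX$ of the same color, $z_1,\ldots,z_m\in\ZZ$, and all unknowns arbitrarily large. Put
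$$
A(\kappa)=(A\mid-\kappa_1\bc_1\mid\cdots\mid-\kappa_m\bc_m).
$$
Regularity obeys a local-global principle.

\begin{Thm}\label{hasse}
Assume (\ref{rank}). Then (\ref{sys}) is regular over $(\XX,\ZZ)$ if and only if condition $(\infty)$ holds and condition $(p)$ holds for every prime $p$.
\begin{itemize}
\item[$(\infty)$] For some positive rationals $\kappa_j$, the matrix $A(\kappa)$ satisfies the columns condition over $\Q$.
\item[$(p)$] There are $p$-adic integers $\xi,\zeta_1,\ldots,\zeta_m$ with the following two properties.
\begin{itemize}
\item[(i)] $\xi(\ba_1+\cdots+\ba_s)=\bc_0+\sum_j\psi_j(\zeta_j)\bc_j$, where $\xi$ is a unit if $\XX=\PP$, and each $W_0\zeta_j+b_0$ is a unit if $\ZZ=\Lambda_{b_0,W_0}$.
\item[(ii)] Let $\beta_jt^{e_j}$ be the lowest term of $\psi_j(\zeta_j+t)-\psi_j(\zeta_j)$. For some $\rho,\tau_1,\ldots,\tau_m\in\Q_p^\times$, the matrix $A(\kappa)$ with $\kappa_j=\rho\beta_j\tau_j^{e_j}$ satisfies the columns condition over $\Q_p$.
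\end{itemize}
\end{itemize}
In the regular case we can also require $x_i\neq x_{i'}$, except when $x_i=x_{i'}$ in every rational solution of $A\bx=\sum_jn_j\bc_j$.
\end{Thm}

If $m=1$, then (ii) follows from $(\infty)$, since $\rho$ is arbitrary. So the case $A=(1\ 1)$ gives Theorem \ref{ks} and both theorems of \cite{LP}. Other choices show that every finite coloring of $\PP$ has a monochromatic arithmetic progression of any prescribed even length whose mean is the square of a prime. It also has a monochromatic solution of $p_1+p_2=p_3+1$ in which $(p_1+p_3)/2$ is the square of a prime.

For $m\geq2$, condition (ii) is a real restriction. The system
$$
x_1+x_2=z_1^2,\qquad x_3+x_4=3z_2^2
$$
satisfies $(\infty)$ and (i) over $(\Z^+,\Z^+)$, but it fails $(p)$ for $p=7$. In contrast,
$$
x_1+x_2=z_1^2,\qquad 13x_3+17x_4+221x_5=z_2^2
$$
is regular, because one of $13,17,221$ is a square in each $\Q_p$. Here the blocks that we use vary with $p$. In general $(p)$ is a first-order sentence which does not depend on $p$. Hence, by a theorem of Ax \cite{Ax}, regularity is decidable under (\ref{rank}).

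In our second result, the arguments of the polynomials are colored too. A \emph{form of level $l$} in the variables $t_1,\ldots,t_n$ is a polynomial
$$
x=t_l+D(t_{l+1},\ldots,t_n),\qquad D\in\Q[t_{l+1},\ldots,t_n],\quad D(0)=0 .
$$
A \emph{pattern} is a finite set of forms.

\begin{Thm}\label{deuber}
For every pattern $\FF$ and every finite coloring of $\PP$, there is $t\in(\Z^+)^n$ such that the numbers $x(t)+1$, $x\in\FF$, are distinct primes of the same color. These primes can be taken arbitrarily large.
\end{Thm}

Say that a system is \emph{partition regular over $S\subseteq\Z^+$} if every finite coloring of $S$ has monochromatic solutions with all unknowns arbitrarily large.

\begin{Cor}\label{onevar}
Let $\ba_0,\ldots,\ba_s,\bc_2,\ldots,\bc_d$ be integer vectors. For the system
$$
x_0\ba_0+\cdots+x_s\ba_s=x_0^2\bc_2+\cdots+x_0^d\bc_d,
$$
the following are equivalent.
\begin{itemize}
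\item[(a)] It is partition regular over $\Z^+$.
\item[(b)] It is partition regular over $\PP-1$.
\item[(c)] The matrix $(\ba_0\mid\cdots\mid\ba_s)$ satisfies the columns condition over $\Q$ in such a way that $\bc_2,\ldots,\bc_d$ lie in the span of the blocks preceding that of $\ba_0$.
\end{itemize}
\end{Cor}

This covers every system without constant terms in which only one unknown occurs in nonlinear terms. For instance, $x-y=z^2$ is partition regular over $\PP-1$.

The analogue of Theorem \ref{deuber} in the integers is due to Deuber \cite{Deuber} for linear forms and to Bergelson, Johnson and Moreira \cite{BJM} in general. In the shifted primes, Li and Pan \cite{LP2} treated Schur's equation, and L\^e \cite{Le} treated all linear systems. Tao and Ziegler \cite{TZ08} found polynomial progressions in dense sets of primes. L\^e and Wolf \cite{LW} made the step a shifted prime, without control of its color. Chapman and Chow \cite{CC} proved a Rado criterion in the primes for a single equation $\sum_ia_ih(x_i)=b$ in many variables.

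The analytic part of our proofs is a transference principle for all patterns. It combines Bergelson's PET induction \cite{Ber} with densification \cite{CFZ}, in the manner of \cite{TZ18}, and uses the concatenation theorem of Kravitz, Kuca and Leng \cite{KKL}. We pass from a linear variable to a polynomial value by adapting a comparison argument of Altman and Sawhney \cite{AS}; see also \cite{KMTT}. What joins the local conditions in Theorem \ref{hasse} is a single finite Ramsey hypergraph which can be realized at all places simultaneously. Our results are qualitative.

We end this section by proving that the conditions are necessary. The argument is in the spirit of \cite{DL,BLM}. Here and below we work in a sufficiently saturated nonstandard model. The word ``bounded'' and the symbols $O$, $\ll$, $\asymp$ refer to standard constants. We write $o(1)$ for an infinitesimal, and $a\approx b$ if $a-b=o(1)$. A number is \emph{appreciable} if it is not infinitesimal.

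Let $K$ be $\R$ or $\Q_p$. Suppose that $\sum_iy_i\bv_i=o(\min_i|y_i|)$, where the $\bv_i$ are standard and the $y_i\in{}^*K$ are non-zero. Group the $y_i$ into blocks of comparable absolute value, the largest first. For each block choose a number $Y$ of the same order of magnitude, and let $\theta_i\neq0$ be the standard part of $y_i/Y$. Reduce the relation modulo the $\bv_i$ of the earlier blocks, and divide by $Y$. This shows that
\begin{equation}\label{blocks}
\text{the vectors $\theta_i\bv_i$ satisfy the columns condition over $K$.}
\end{equation}

If (\ref{sys}) is regular, it has a solution in unlimited numbers such that the $x_i$ have the same color in every standard finite coloring. Coloring by the position of $\alpha\log x$ modulo $1$, for all real $\alpha$, we see that $x_i\asymp x_{i'}$ implies $x_i/x_{i'}\approx1$. Apply (\ref{blocks}) to the numbers $x_i$ and $\psi_j(z_j)$, taking $Y>0$, and $Y$ among the $x_i$ whenever possible. We get the columns condition for $A(\kappa)$ with real $\kappa_j>0$. For given blocks this is a rational linear condition on $\kappa$, so $(\infty)$ follows.

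Next let $\xi,\zeta_j$ be the $p$-adic standard parts of $x_i,z_j$. The first does not depend on $i$, and (i) holds. The numbers
$$
x_i'=x_i-\xi,\qquad n_j'=\psi_j(z_j)-\psi_j(\zeta_j)=\beta_j(z_j-\zeta_j)^{e_j}(1+o(1))
$$
are non-zero, and $A\bx'=\sum_jn_j'\bc_j$. For every standard $e$, the $x_i'$ have the same class in the finite group $\Q_p^\times/(\Q_p^\times)^e$. Since $\bigcap_e(\Q_p^\times)^e=\{1\}$, two of them in the same block have ratio $1+o(1)$. For $e=e_1\cdots e_m$, let $\rho^{-1}$ represent their class. Apply (\ref{blocks}) with $Y$ in this class, and among the $x_i'$ whenever possible. This gives (ii).

Finally assume (a) in Corollary \ref{onevar}. Take a solution as above, and form the real blocks of $x_0,\ldots,x_s$. Coloring by $\alpha\log\log x$ modulo $1$ excludes $x_i\asymp x_0^e$ for $2\leq e\leq d$. Reduce the system modulo the columns preceding a given block. If the sum of this block did not vanish, the left side would have the size of some $x_i$, while the right side would be $0$ or of size $x_0^e$. So the columns condition holds. For the block of $x_0$, the left side is then $o(x_0)$, and therefore all $\bc_j$ vanish in the quotient. This proves (c).

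\section{Proof of Theorem \ref{hasse}}

Sets and functions are internal from now on, and functions are real-valued. We write $\E$ for an average and $[M]=\{1,\ldots,\lfloor M\rfloor\}$.

Fix an unlimited integer $w$ and let $W=w!$. Call a number \emph{small} if its absolute value is at most $F(w)$ for some standard function $F$. A \emph{modulus} is a small positive integer with no prime factor above $w$. Fix a positive integer $N$ which is not small, and a modulus $q$ divisible by $W$. Put
$$
Q=q^w,\qquad R=N^\eta .
$$
In each application, the patterns come from a standard finite list and have degree at most $d$, and all primes considered are below $N^{C_0}$ with $C_0$ standard. We choose a standard $k$ which is large in terms of the list, and then a sufficiently small standard $\eta>0$.

Let $\lambda(n)=\frac{\phi(W)}W\log n$ if $n\in(R,N^{C_0}]$ is prime, and $\lambda(n)=0$ otherwise. Take a standard smooth $\chi$ supported on $[-1,1]$, with $\chi(0)\neq0$ and $\int_0^1\chi'^2=1$. Define
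$$
\nu(n)=\frac{\phi(W)}W\log R\ \bigg(\sum_{j\mid n}\mu(j)\chi\Big(\frac{\log j}{\log R}\Big)\bigg)^2 .
$$
Then $0\leq\lambda\ll\nu\ll R^3$. A progression $I\subseteq[N,N^{C_0}]$ is \emph{long} if it lies in a reduced class modulo $W$, its step divides $Q$, $|I|\geq N^3$, and $(\max I)/|I|$ is small.

A \emph{nilsequence} on a progression $P$ is a function whose value at the $n$-th term is $F(a^n\mathsf x)$. Here $F$ is a standard continuous function on a standard nilmanifold $G/\Gamma$, the group $G$ is connected, simply connected and of step less than $k$, and $a,\mathsf x$ may be nonstandard. Say that $f$ is \emph{uniform on $P$} if $\E_Pf\Phi\approx0$ for every nilsequence $\Phi$. We use three known facts.
\begin{itemize}
\item[(N1)] If $|P|$ is unlimited and $f$ is bounded and uniform on $P$, then $\|f\|_{U^k(P)}\approx0$ \cite{GTZ}.
\item[(N2)] For each nilsequence $\Phi$ and standard $\epsilon>0$, there are boundedly many nilsequences $\Phi_{\alpha,j}$ such that
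$$
\Big|\Phi(y)-\sum_\alpha\prod_{j=1}^k\Phi_{\alpha,j}(y+ju)\Big|\leq\epsilon
$$
for all $y$ and all multiples $u$ of the step. This follows from \cite[Proposition 11.5]{GT10} and the Stone--Weierstrass theorem. The continuous functions involved depend only on $F$ and $\epsilon$.
\item[(N3)] The function $\lambda-1$ is uniform on every long progression. Indeed, as $N$ is not small, the asymptotic formula for linear equations in primes \cite{GT10,GTmob,GTZ} shows that its $U^k$ norm is infinitesimal. Then \cite[Corollary 11.6]{GT10} applies.
\end{itemize}

Suppose that the residue class containing a progression $J$ is partitioned into progressions. A \emph{piecewise nilsequence} on $J$ is a function which is a nilsequence on every part, with the same $G/\Gamma$ and $F$. These functions form an algebra. So their closure in $L^2$ of the Loeb measure on $J$ is the $L^2$ space of a $\sigma$-algebra. By taking conditional expectations, every bounded $f$ on $J$ can be written as
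\begin{equation}\label{dec}
f=f'+f''.
\end{equation}
Here $f',f''$ are bounded, $f'$ is an $L^2$ limit of uniformly bounded piecewise nilsequences, and $f''$ is orthogonal to all piecewise nilsequences.

Put $\Delta_{h,h'}f(y)=f(y+h)f(y+h')$. For $f$ supported on $J$, let
$$
[f]_{E_1,\ldots,E_j}=\frac1{|J|}\sum_y\E_{h_1,h_1'\in E_1}\cdots\E_{h_j,h_j'\in E_j}\Delta_{h_1,h_1'}\cdots\Delta_{h_j,h_j'}f(y)\geq0 .
$$

\begin{Lem}\label{inv}
Suppose that all parts have step $Q'$ and unlimited length $H$, where $Q'H=o(\diam J)$. Let $1\leq j\leq k$, and let $E_1,\ldots,E_j$ be progressions with steps dividing $Q'$ and with $Q'H=o(\diam E_i)$. If $f$ is bounded, supported on $J$, and orthogonal to all piecewise nilsequences, then $[f]_{E_1,\ldots,E_j}\approx0$.
\end{Lem}
\begin{proof}
Let $(u_0+\omega\cdot u)_{\omega\in\{0,1\}^j}$ be a cube with all vertices in $Q'[H]$. Replacing $y$ by $y+u_0$ and each $h_i'$ by $h_i'+u_i$ changes our expression by $o(1)$. Average over all such cubes. The Gowers--Cauchy--Schwarz inequality gives
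$$
[f]_{E_1,\ldots,E_j}\ll\E_{y\in J}\|f\|_{U^j(y+Q'[H])}+o(1).
$$
Suppose that the right side is appreciable. By (N1), $f$ correlates with a nilsequence on $y+Q'[H]$ for an appreciable proportion of $y$. Such a progression meets at most two parts, and the indicator of an interval can be approximated in $L^1$ by nilsequences. So $f$ correlates with a nilsequence on an appreciable proportion of the parts. By the pigeonhole principle, we may take $G/\Gamma$, $F$ and the sign of the correlation to be the same on these parts. This contradicts the hypothesis.
\end{proof}

\begin{Lem}[{Kravitz, Kuca and Leng \cite[Theorem 1.6]{KKL}}]\label{kkl}
Let $\ell\geq1$ be standard. Let $P_0=0,P_1,\ldots,P_\ell$ be integer polynomials of degree at most $d$, with non-constant differences and with coefficients of size at most $V$. Suppose that $K$ is unlimited, $VK^d\ll M$, and $f_0,\ldots,f_\ell$ are bounded and supported on an interval of length $\asymp M$. If
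$$
\frac1M\sum_y\E_{n\in[K]}\prod_if_i(y+P_i(n))
$$
is appreciable, then so is $[f_i]_{E_1,\ldots,E_j}$ for each $i$. The $E$'s are the progressions $\beta\cdot\{-K^e,\ldots,K^e\}$, where $\beta n^e$ is the leading term of $P_i-P_{i'}$ for some $i'\neq i$. Each is repeated a number of times depending only on $d$ and $\ell$.
\end{Lem}

A \emph{box} is a product $B=I_1\times\cdots\times I_n$ of progressions of integers, of unlimited lengths, whose steps $q_1,\ldots,q_n$ are moduli. It is \emph{balanced} for a standard pattern $\FF$ if every $x\in\FF$ of level $l$ maps $B$ into a progression $J_x$ of integers with step $q_l$ and $\asymp|I_l|$ terms. For $x=t_l$ we take $J_x=I_l$. Since forms are polynomials, the box stays balanced when its sides are prolonged by bounded factors.

Each form $x$ carries a \emph{weight} $\nu_x$. This is either the constant $1$ or a function $y\mapsto\nu(ay+b)$. In the second case $a\neq0$ is a standard rational, and $ay+b$ must be an integer prime to $W$ on the whole residue class containing $J_x$. Given functions $f_x$, we study
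$$
T=\E_{t\in B}\prod_{x\in\FF}f_x(x(t)).
$$

\begin{Lem}\label{sieve}
If $B$ is balanced, all $|I_l|\gg N^{1/2}$, and all $f_x=\nu_x$, then $T\approx1$.
\end{Lem}
\begin{proof}
Discard the forms of weight $1$, and let $L_1,\ldots,L_j$ be the remaining polynomials $ax+b$. No prime $p\leq w$ divides their values. For $p>w$, the density of the $t$ modulo $p$ with $p\mid L_i(t)$ is $1/p$. The density of those with $p\mid L_i(t)$ and $p\mid L_{i'}(t)$ is $O(p^{-2})$ for $i\neq i'$. This is clear for forms of different levels. Two forms of the same level differ by a non-constant standard polynomial in the later variables, which stays non-constant modulo $p$, so it holds for them too.

Expand the divisor sums. With total error $O(R^{4j+1}N^{-1/2})$, we may replace the density of each system of divisibility conditions by the product of its local densities. After Fourier inversion of $e^u\chi(u)$, we get an integral of the Euler product
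$$
\prod_{p>w}\Big(1-\sum_{i=1}^j\big(p^{-1-s_i}+p^{-1-s_i'}-p^{-1-s_i-s_i'}\big)+O(p^{-2})\Big),
$$
where $\Re s_i=\Re s_i'=1/\log R$. This is the same integral as for non-proportional linear forms. Its evaluation in \cite[Section 9]{CFZ} gives $T\approx1$; see also \cite{TZ08}.
\end{proof}

We next describe a Cauchy--Schwarz procedure. Assume that $B$ is balanced and $|f_x|\leq1+\nu_x$. Let $\be_1,\be_2,\ldots$ be the coordinate vectors. Given a form $x_0=t_l+D$ and a standard integer vector $\be$ supported on the coordinates after $l$, put
$$
\tau_h(t)=t+h\be+\big(D(t)-D(t+h\be)\big)\be_l .
$$
These maps form a one-parameter group which fixes $x_0$. We call it the \emph{flow of $x_0$ along $\be$}. We also allow the translation flows $\tau_h(t)=t+h\be$.

Let $q'=Wq_1\cdots q_n$ and $h\in q'[M]$. Then $\tau_h$ permutes the lattice coset containing $B$. By Markov's inequality for polynomials, it moves each coordinate $t_i$ by $O(\delta\diam I_i)$, where
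$$
\delta=q'M/\min\{\diam I_i:\ i\in\operatorname{supp}\be\}.
$$
We shall always have $\delta\approx0$. Thus we can replace $t$ by $\tau_h(t)$ and average over $h$. The error is $O(\delta R^{O(1)})$, and it is $O(\delta)$ if all weights are $1$. Let $\FF_0$ be the set of forms fixed by the flow. When the error is infinitesimal, the Cauchy--Schwarz inequality and Lemma \ref{sieve} give
\begin{equation}\label{cs}
T^2\ll\E_{t,h,h'}\prod_{x\in\FF_0}\big(1+\nu_x(x(t))\big)\prod_{x\notin\FF_0}f_x(x(\tau_ht))f_x(x(\tau_{h'}t))+o(1).
\end{equation}
Place $h,h'$ after the old variables. The right side is again an average of the same kind over a balanced box. Its forms are distinct, as one sees by setting $h=h'=0$ or $h'=0$. Each of them descends from an old form, and keeps its level and weight. We call a form \emph{active} as long as its function has not been replaced by $1+\nu_x$.

Fix $\be$ and a set $S$ of forms of one level. We claim that finitely many steps (\ref{cs}), each using the flow along $\be$ of an active descendant of $S$, leave no descendant of $S$ active. Define the degree and leading coefficient of a polynomial $P$ to be those of $P(t+u\be)$ in $u$. Given an active descendant $x_0$, let $n_j$ count the distinct leading coefficients among the differences $x-x_0$ of degree $j\geq1$, where $x$ runs over the active descendants. The step for $x_0$ deactivates those $x$ with $\deg(x-x_0)=0$, and replaces every other difference by two translates along $\be$. So the $n_j$ do not change. As the next $x_0$, take an active descendant whose difference from the old $x_0$ has least degree $j$. This lowers $n_j$ by one and preserves $n_{j'}$ for $j'>j$. Hence $(\ldots,n_2,n_1)$ decreases lexicographically, which proves the claim.

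Now fix a level $l$. First apply the translation flow along $\be_l$, which deactivates all levels after $l$. Then apply the claim with $\be=\be_l$ to the levels $1,\ldots,l-1$ in turn. Each of these steps sends a form $x$ of level $l$ to $x+h$ and $x+h'$. At the end, the active factors are exactly
\begin{equation}\label{iso}
\prod_{x\in\FF\text{ of level }l}(\Delta_{h_1,h_1'}\cdots\Delta_{h_j,h_j'}f_x)(x(t)),
\end{equation}
where $j\geq1$ depends only on $\FF$ and $l$. We call this \emph{isolating level $l$}. We also fix a \emph{separating vector} for level $l$. This is an integer vector $\be$, supported on the coordinates $l+1,\ldots,n$, at which the top homogeneous part of $x-x'$ is non-zero for all distinct $x,x'\in\FF$ of level $l$.

\begin{Lem}\label{strong}
Let $B$ be balanced with all $|I_l|\geq N$. If $|f_x|\ll1+\nu_x$ for all $x$, and $f_{x_1}=\nu_{x_1}-1$ for some $x_1$, then $T\approx0$.
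\end{Lem}
\begin{proof}
Take $M=N^{1/2}$ and isolate the level $l$ of $x_1$. Then apply the claim to the descendants of the other forms of level $l$, with $\be$ the separating vector. Consider a descendant of $x_1$ and a descendant of $x\neq x_1$. Their difference becomes $x_1-x$ when the new variables are set to $0$, so it is non-constant along $\be$. Hence none of our flows fixes a descendant of $x_1$.

The final average is therefore a product, over distinct forms, of factors $1+\nu_x$ and at least one factor $\nu_{x_1}-1$. Expanding it and using Lemma \ref{sieve}, we find that it is infinitesimal.
\end{proof}

Partition ${}^*\Z$ into progressions of step $Q$ and length $N^2$, called \emph{cells}. A \emph{model} of $f$ is a bounded function $g\geq0$ such that $f-g$ is uniform on every cell.

\begin{Lem}\label{model}
Every $f$ with $0\leq f\leq\lambda$ has a model. If $g$ is a model of $\lambda$, then $g-1$ is uniform on every long progression.
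\end{Lem}
\begin{proof}
On a cell not prime to $W$ take $g=0$. On any other cell $P$, the function $\nu-1$ is uniform. This follows from (N2) and Lemma \ref{strong}, applied to the forms $y,y+u,\ldots,y+ku$ on $P\times Q[N]$.

The dense model theorem \cite{Gowers,RTTV} says the following. Suppose that $\nu-1$ is nearly orthogonal to all products of at most $O_\epsilon(1)$ members of a family of $1$-bounded test functions. Then every function between $0$ and $\nu$ agrees to within $\epsilon$, against each test function, with a function between $0$ and $1$. Products of nilsequences are nilsequences. So we can apply this on every cell to a standard multiple of $f$, with $\epsilon=1/j$ and the first $j$ members of a countable dense list of pairs $(G/\Gamma,F)$. Overspill in $j$ gives a model.

A long progression is a union of cells and $O(QN^2)$ further points. So the last assertion follows from (N3).
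\end{proof}

The next lemma is related to the argument of Frantzikinakis, Host and Kra \cite{FHK}.

\begin{Lem}\label{insert}
Let $B$ be balanced with steps dividing $q$, and let all $f_x$ be bounded. Suppose that $t_l$ is the only form of level $l$, that $|I_l|\geq N^4$, and that $aI_l+b$ is long, where $a$ is a standard positive integer. If $f_{t_l}(y)=g(ay+b)-1$ for a model $g$ of $\lambda$, then $T\approx0$.
\end{Lem}
\begin{proof}
Give all forms the weight $1$, and isolate level $l$ with $M=\diam I_l/(wq')$. By (\ref{iso}), it suffices to show that $[f_{t_l}1_{I_l}]_{q'[M],\ldots,q'[M]}\approx0$. Apply Lemma \ref{inv} with parts of step $Q/a$ and length $\lfloor|I_l|/Q^2\rfloor$. By Lemma \ref{model}, $f_{t_l}$ is uniform on every part contained in $I_l$, as required.
\end{proof}

We can now prove the transference principle. If $\nu_x(y)=\nu(ay+b)$, the \emph{cells of $x$} are the preimages of the cells under $y\mapsto ay+b$ in the class of $J_x$. They have step $Q/|a|$.

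\begin{Lem}\label{transfer}
Let $B$ be balanced, with steps dividing $q$ and all $|I_l|\geq N^{4d}$. Suppose that $|f_x|\ll1+\nu_x$ for all $x$, and that $f_{x_1}$ is uniform on every cell of some form $x_1$. Then $T\approx0$.
\end{Lem}
\begin{proof}
Adding forms of weight $1$ if necessary, we may assume that $t_1,\ldots,t_n\in\FF$, that $|f_x|\leq1+\nu_x$, and that $f_x$ is supported on $J_x$. Then $|B|T$ is a sum over the whole lattice coset containing $B$. Cells of $x_1$ which lie only partly in $J_{x_1}$ will always contribute $o(1)$. Piecewise nilsequences refer to the cells of $x_1$.

\emph{Step 1. If all $f_x$ are bounded, and $f_{x_1}$ is merely assumed orthogonal to all piecewise nilsequences, then $T\approx0$.}

Suppose not. Use the weights $1$, and isolate the level $l$ of $x_1$ with $M=N^3$. Then (\ref{iso}) has an appreciable average. If $x_1$ is the only form of level $l$, this contradicts Lemma \ref{inv}.

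Otherwise let $\be$ be the separating vector, replace $t$ by $t+q'u\be$, and average over $u\in[N^3]$. Fix all variables but $t_l$ and $u$. After rescaling $t_l$ and translating the functions, we have an expression as in Lemma \ref{kkl}, with the polynomials
$$
P_x(u)=\big(x(t+q'u\be)-x(t)\big)/q_l .
$$
Their coefficients are integers. By Markov's inequality these have size at most $V\ll q'|I_l|N^{-4d}$, so $VN^{3d}\ll|I_l|$. The leading coefficient of $P_x-P_{x'}$ is a standard multiple of $q'^e/q_l$, where $e$ is the total degree of $x-x'$, and it does not depend on $t$. So Lemma \ref{kkl} gives the same progressions $E_i$ for all values of the fixed variables. Averaging its conclusion over the $h_i,h_i'$ shows that
$$
[f_{x_1}]_{q'[M],\ldots,q'[M],E_1,E_2,\ldots}
$$
is appreciable. This again contradicts Lemma \ref{inv}.

\emph{Step 2. Reduction to the case where $f_x$ is bounded for all $x\neq x_1$.}

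Let $x$ have level $l$, and use $y=x(t)$ as a variable in place of $t_l$. This gives a new pattern, for which the box with $J_x$ in place of $I_l$ is balanced. For $y\in J_x$ put
$$
D_x(y)=\E_{t_i\in I_i\ (i\neq l)}\prod_{x'\neq x}f_{x'}(x'(t)),
$$
so that $T=\frac{|J_x|}{|I_l|}\E_{J_x}f_xD_x$. Every $x'\neq x$ depends on some variable other than $y$. Hence $D_x^2$ is an average of a product over distinct forms, in $y$ and two copies of the other variables. By Lemma \ref{strong},
\begin{equation}\label{dsq}
\E_{J_x}(\nu_x-1)D_x^2\approx0 .
\end{equation}
Let $D_x^*$ be defined like $D_x$, with $1+\nu_{x'}$ in place of $f_{x'}$, and put $K=2^{|\FF|-1}$. Then $|D_x|\leq D_x^*$, and $\E(D_x^*-K)^2\approx0$ by Lemma \ref{sieve}. So the truncation $D_x^\flat$ of $D_x$ to $[-K,K]$ satisfies $\E(D_x-D_x^\flat)^2\approx0$. Consequently
$$
T^2\ll\E(1+\nu_x)D_x^2\approx2\,\E D_x^2\approx2\,\E D_x^\flat D_x .
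$$
Thus, if $T$ is appreciable, it remains so when $f_x$ is replaced by $D_x^\flat1_{J_x}$. We do this for each $x\neq x_1$ in turn.

\emph{Step 3.} Now $D=D_{x_1}$ is bounded. Write $D=D'+D''$ as in (\ref{dec}). Step 1 gives $\E D''D\approx0$, and hence $\E D''^2\approx0$. So for every standard $\epsilon>0$ there is a piecewise nilsequence $\Phi$ with $\E(D-\Phi)^2\leq\epsilon$. We claim that
$$
\E(\nu_{x_1}-1)(D-\Phi)^2\approx0 .
$$
The term with $D^2$ is (\ref{dsq}). In the other two terms, expand $\Phi$ or $\Phi^2$ by (N2), and average over a new last variable $u\in Q^2[N]$. The $y$ for which some $y+ju$ leaves the cell have proportion $O(N^{-1/2})$ and can be ignored. Lemma \ref{strong}, with the additional forms $y+ju$, then proves the claim.

Since $\E f_{x_1}\Phi\approx0$, we conclude that
$$
T^2\ll\E(1+\nu_{x_1})(D-\Phi)^2+o(1)\leq2\epsilon+o(1).
$$
As $\epsilon$ is arbitrary, $T\approx0$.
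\end{proof}

The following lemma replaces a linear variable by a polynomial value.

\begin{Lem}\label{compare}
Let $\psi\in\Z[z]$ be standard, with degree $e\in[1,d]$ and positive leading coefficient. Let $L\geq N$, and let $I$ be a progression of step $q$ consisting of $\asymp L/q$ positive integers of size $\asymp L$. Suppose that for each $p\leq w$ there is $z_p\in\Z_p$ with
$$
I\subseteq\psi(z_p)+q\Z_p,\qquad v_p(q)\geq2v_p(W\psi'(z_p)).
$$
Then there is a progression $I'$ of positive integers $z\asymp L^{1/e}$, with diameter $\asymp L^{1/e}$ and step $q_0$, where $W\mid q_0\mid q$. It satisfies $\psi(I')\subseteq I$ and $I'\subseteq z_p+p\Z_p$ for $p\leq w$. Moreover,
$$
\E_{y\in J}\E_{n\in I}\prod_if_i(y+a_in)\ll\E_{y\in J}\E_{z\in I'}\prod_if_i(y+a_i\psi(z))+o(1)
$$
for any standard finite list of integers $a_i$, any bounded $f_i\geq0$, and any progression $J$ of step $q$ with $|J|\asymp L/q$.
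\end{Lem}
\begin{proof}
Define the modulus $q_0$ by $v_p(q_0)=v_p(q)-v_p(\psi'(z_p))$. Choose $0\leq z_0<q_0$ with $z_0\in z_p+q_0\Z_p$ for all $p\leq w$. By Taylor's formula, $I\subseteq\psi(z_0)+q\,{}^*\Z$, and
$$
\varphi(u)=\big(\psi(z_0+q_0u)-\psi(z_0)\big)/q
$$
has the following properties.
\begin{itemize}
\item[($*$)] The coefficients of $\varphi$ are small integers, and $\varphi(0)=0$. Modulo each $p\leq w$, it is a non-zero multiple of $u$. Its leading coefficient has no prime factor above $w$.
\end{itemize}
In particular, $\varphi$ is non-constant modulo every prime, and it permutes the residue classes to every modulus.

Let $I'$ consist of the positive $z\equiv z_0\pmod{q_0}$ with $\psi(z)\in I$. We show that the two averages differ by $o(1)$ when $z$ is weighted in proportion to $\psi'(z)$. This suffices, since the normalized weight is bounded.

Put $Y=L/q$. Rescale so that $J$ and $I$ become intervals in $[1,O(Y)]$, and $\psi(z)$ becomes $\varphi(u)$. Regard $1_J$ as a further function with $a_i=0$, and merge functions with equal $a_i$. We may assume that at least two functions remain, all supported on an interval of length $\asymp Y$. Partition the integers into parts of step $Q$ and length $\lfloor Y/Q^2\rfloor$.

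The coefficients of $\varphi$ are $O(q_0^e/q)$, and $u\asymp L^{1/e}/q_0$. So Lemma \ref{kkl} applies to the polynomials $a_i\varphi$ on $[K]$, for every $K$ in the range of $u$. It gives progressions of diameter $\asymp Y$ with steps dividing $Q$. The same holds for the polynomials $a_in$. By Lemma \ref{inv} and partial summation, both averages are infinitesimal if some $f_i$ is orthogonal to all piecewise nilsequences. Both are also $O(\E|f_i|)$. In view of (\ref{dec}), we may assume that every $f_i$ is a piecewise nilsequence.

Fix $y$. Each class modulo $Q$ in $I$ splits into $O(Q)$ progressions $P$ on which $\Phi(n)=\prod_if_i(y+a_in)$ is a nilsequence. Those with $|P|<Y/Q^3$ cover $o(Y)$ points. For each of the others, $\varphi^{-1}(P)$ is a progression of step $Q$. The weight on it is constant up to a factor $1+o(1)$, and its weighted measure is $(1+o(1))|P|/|I|$. So it remains to prove that
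\begin{equation}\label{nilcomp}
\E_{u\in\varphi^{-1}(P)}\Phi(\varphi(u))\approx\E_{n\in P}\Phi(n).
\end{equation}
Replacing $\varphi$ by $(\varphi(u_0+Qu)-\varphi(u_0))/Q$, with $0\leq u_0<Q$, preserves ($*$). Hence we may assume that $P$ and $U=\varphi^{-1}(P)$ are intervals. Note that $|U|$ is not small, while $(\max U)/|U|$ is small.

We use the equidistribution and factorization theorems of Green and Tao \cite[Theorems 2.9 and 1.19]{GT12}, in the nonstandard form of \cite[Appendix D]{GTZ}. Let $g'$ be a polynomial sequence in a rational subgroup $G'$ of $G$. Call it \emph{generic} on an interval if there is no non-trivial standard horizontal character $\omega$ of $G'$ for which $\omega\circ g'$ is an integer polynomial plus a real polynomial bounded on the interval. The first theorem says that a generic sequence is equidistributed along every subprogression of appreciable density, modulo every lattice commensurable with $\Gamma\cap G'$. The second lets us write
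$$
\Phi(n)=F(\varepsilon(n)g'(n)\gamma(n)\Gamma).
$$
Here $g'$ is generic on $P$, the sequence $\gamma$ is rational, $\gamma(n)\Gamma$ has a standard period, and $\varepsilon$ is bounded and varies by $O(|n-n'|/|P|)$ between $n,n'\in P$.

We claim that $g'\circ\varphi$ is generic on $U$. Otherwise, for some $\pi=\omega\circ g'$, the polynomial $\pi\circ\varphi$ is an integer polynomial plus a polynomial $\sigma$ bounded on $U$. Call a number \emph{negligible} if its product with $|U|$ is small. The non-constant coefficients of $\sigma$ are negligible. On non-constant coefficients, the map $\pi\mapsto\pi\circ\varphi$ is given by an integer matrix with small entries. By ($*$) it is injective modulo every prime, so it has an integer left inverse with small entries. Hence $\pi=\pi_1+\pi_2$, where $\pi_1$ is an integer polynomial and the non-constant coefficients of $\pi_2$ are negligible. Now $\pi_2\circ\varphi-\sigma$ is an integer polynomial with infinitesimal non-constant coefficients, so it is an integer constant. After moving this constant into $\pi_1$, the polynomial $\pi_2$ is bounded on $P$. This contradicts the genericity of $g'$.

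Finally, cut $P$ into boundedly many progressions on which $\gamma(n)\Gamma$ is constant and $\varepsilon$ varies by at most a given standard amount. Their preimages are progressions with the same relative sizes, up to $o(1)$. The sequences $g'$ and $g'\circ\varphi$ are equidistributed on corresponding pieces. This proves (\ref{nilcomp}).
\end{proof}

We turn to the combinatorial part. Let $\mathcal C$ be a finite subset of a commutative ring, with $0\in\mathcal C$, and consider the free module with basis $Y_1,Y_2,\ldots$. A \emph{flag} is a tuple $(X_1,\ldots,X_\ell)$ in which $X_l$ is $Y_{u_l}$ plus a combination of later basis elements, and $u_1<\cdots<u_\ell$. Its $l$-th \emph{row} is the set of all $X_l+\sum_{l'>l}c_{l'}X_{l'}$ with $c_{l'}\in\mathcal C$. We need this version of Deuber's theorem.

\begin{Lem}\label{flags}
For all $\ell$ and $r$, there is a finite set of flags of length $\ell$ such that, in every $r$-coloring of the module, the rows of one of them have a monochromatic union.
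\end{Lem}
\begin{proof}
It suffices to make each row monochromatic, because a flag of length $(\ell-1)r+1$ then has $\ell$ rows of one color. We use induction on $\ell$, the case $\ell=1$ being trivial. Take a finite set of flags for $\ell-1$, involving only $Y_1,\ldots,Y_n$. Let $\mathcal C'$ be a finite set containing the coordinates of all sums $\sum_lc_lX_l$, $c_l\in\mathcal C$, formed from these flags.

Give a word $\alpha\in\mathcal C'^M$ the color of $Y_1+\sum_i\alpha_iY_{i+1}$. For $M$ large in terms of $n,r,|\mathcal C'|$, the Hales--Jewett theorem gives a monochromatic combinatorial subspace of dimension $n$. Let $X_1$ be $Y_1$ plus the contribution of its fixed coordinates. Let $Y_1',\ldots,Y_n'$ be the sums of $Y_{i+1}$ over its sets of variable coordinates, ordered by their least elements. The induction hypothesis, applied to $Y_1',\ldots,Y_n'$, supplies $X_2,\ldots,X_\ell$. Only finitely many flags can arise.
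\end{proof}

From now on assume $(\infty)$ and all $(p)$, and write $\xi_p,\zeta_{j,p}$ for the numbers in $(p)$. Let $\mathcal V$ be the rational vector space of solutions $(\bx,n_1,\ldots,n_m)$ of $A\bx=\sum_{j\geq1}n_j\bc_j$.

A \emph{hypergraph} will mean a finite set of vertices with a finite list of $s$-tuples of vertices, the edges. It is \emph{$r$-Ramsey} if every $r$-coloring of the vertices has a monochromatic edge. A \emph{realization} $\bh$ over a ring assigns an element $\bh(v)$ to each vertex and elements $n_1(\ed),\ldots,n_m(\ed)$ to each edge $\ed=(v_1,\ldots,v_s)$, so that
$$
\sum_i\bh(v_i)\ba_i=\sum_{j\geq1}n_j(\ed)\bc_j .
$$
It is essential below that the hypergraph does not depend on $p$.

\begin{Lem}\label{hyper}
For every $r$ there is an $r$-Ramsey hypergraph $\HH$ with the following realizations.
\begin{itemize}
\item[(a)] A realization $\bh_\infty$ over $\R$ in which all $\bh_\infty(v)$ and $n_j(\ed)$ are positive, two vertex values have a rational ratio only if they are equal, and no edge gives a point in the real span of a proper subspace of $\mathcal V$.
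\item[(b)] For each prime $p$, a realization $\bh_p$ over $\Z_p$ with vertex values in $p\Z_p$, such that for all $\ed$ and $j$ we have
$$
\psi_j(\zeta_{j,p})+n_j(\ed)=\psi_j(z_{\ed,j,p})
$$
for some $z_{\ed,j,p}\in\zeta_{j,p}+p\Z_p$ with $\psi_j'(z_{\ed,j,p})\neq0$.
\end{itemize}
\end{Lem}
\begin{proof}
A \emph{type} consists of a number $\ell\leq2(s+m)$ and a map $i\mapsto l(i)$ from $[s]$ to $[\ell]$. Given a type, apply Lemma \ref{flags} to the polynomial ring $\Z[T_{il}]$, with $\mathcal C$ consisting of $0$ and the indeterminates. To each flag attach the edge
$$
\Big(X_{l(i)}+\sum_{l>l(i)}T_{il}X_l\Big)_{i\leq s}.
$$
This gives a hypergraph which is Ramsey for any prescribed number of colors.

The product of two hypergraphs has pairs of vertices as vertices and pairs of edges as edges. If $\HH_1$ is $r$-Ramsey with $n$ vertices and $\HH_2$ is $r^n$-Ramsey, then $\HH_1\times\HH_2$ is $r$-Ramsey. To see this, color each vertex of $\HH_2$ by the coloring that it induces on $\HH_1$. As there are finitely many types, we can take for $\HH$ an $r$-Ramsey product with one factor of each type. A realization of any factor pulls back to $\HH$. So at each place it is enough to realize one factor.

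Let $A(\kappa)$ satisfy the columns condition at the given place, with blocks $C_l$. Let $l(i)$ be the index of the block of the $i$-th column. There are vectors $\bv^{(l)}\in\ker A(\kappa)$ equal to $1$ on $C_l$ and to $0$ on the later blocks. At the real place, take them rational and prolong their list by a rational basis of $\ker A(\kappa)$. This determines a type. Substitute $T_{il}=v_i^{(l)}$, and for the edge of a flag put
$$
n_j(\ed)=\kappa_j\sum_lv_{s+j}^{(l)}X_l .
$$
Any numerical values of the $Y_u$ now give a realization over $\R$ or $\Q_p$. If $|Y_1|,|Y_2|,\ldots$ decrease fast enough, each vertex value and each $n_j(\ed)/\kappa_j$ has the shape $Y_u(1+\epsilon)$, with $|\epsilon|$ as close to $0$ as we wish.

At the real place, take the $Y_u$ positive and linearly independent over $\Q$. Then the members of each flag are also independent over $\Q$, and (a) follows.

At $p$, take $Y_u=\rho^{-1}p^{eM_u}$, where $e=e_1\cdots e_m$ and the $M_u$ are large and rapidly increasing. Then $n_j(\ed)=\beta_j\tau^{e_j}$ for some non-zero $\tau$ close to $0$. Near $t=0$ we have
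$$
\psi_j(\zeta_{j,p}+t)-\psi_j(\zeta_{j,p})=\beta_j(t+O(t^2))^{e_j},
$$
with an analytic function inside the bracket. So this difference equals $n_j(\ed)$ for some non-zero $t$ close to $0$. For such $t$ we have $\psi_j'(\zeta_{j,p}+t)\neq0$, which gives (b).
\end{proof}

We now complete the proof of Theorem \ref{hasse}. Let $\XX_1,\ldots,\XX_r$ be the classes of a standard coloring. If $\XX=\Z^+$, put $f_c=g_c=1_{\XX_c}$. If $\XX=\PP$, let $g_c$ be a model of $f_c=\lambda1_{\XX_c}$, so that $\sum_cg_c$ is a model of $\lambda$.

Take the standard hypergraph of Lemma \ref{hyper}. Choose the modulus $q$ so that
$$
v_p(q)\geq2v_p\big(W\psi_j'(z_{\ed,j,p})\big)\qquad\text{for all }\ed,\ j\text{ and }p\leq w .
$$
Let $d=\max_j\deg\psi_j$, $L=N^{5d^2}$, $C_0=5d^2+1$ and $Y=\lfloor\epsilon L/q\rfloor$. The standard number $\epsilon>0$ is chosen so small that all vertex values, $x_i$ and $n_j$ in the boxes below are positive and $\asymp L$.

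By (i), the linear system $\xi^*\sum_i\ba_i=\bc_0+\sum_{j\geq1}n_j^*\bc_j$ is solvable in every $\Z_p$. So it is solvable in $\Z$. By the Chinese remainder theorem, it has a solution in small integers with
$$
\xi^*\in\xi_p+q\Z_p,\qquad n_j^*\in\psi_j(\zeta_{j,p})+q\Z_p\qquad(p\leq w).
$$
The integer realizations of $\HH$ form a standard lattice $\LL$. Those over $\R$ and $\Z_p$ form $\LL\otimes\R$ and $\LL\otimes\Z_p$. Hence there is $\bh_0\in{}^*\LL$ with $\bh_0=L\bh_\infty+O(q)$ and $\bh_0\equiv\bh_p$ modulo $q\LL\otimes\Z_p$ for all $p\leq w$. Let $\bh$ run over the points $\bh_0+q\bh'$, where $\bh'$ has coordinates in $[-Y,Y]$ in a fixed basis of $\LL$.

Identify two vertices if they define the same linear function on $\LL$. By Lemma \ref{hyper}(a), the functions $\bh\mapsto\bh(v)$ are then non-zero and pairwise non-proportional. We have
$$
\E_\bh\prod_v\Big(\sum_cg_c\Big)(\xi^*+\bh(v))\approx1 .
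$$
This is trivial for $\XX=\Z^+$. For $\XX=\PP$, each $\xi^*+\bh(v)$ runs inside a long progression of step $q$ with $O(Y)$ terms. We take $k$ larger than the number of vertices, and apply Lemma \ref{model}, (N1) and the generalized von Neumann theorem \cite[Proposition 7.1]{GT10}.

Expand the product. One of the terms is appreciable, and the coloring of vertices to which it corresponds has a monochromatic edge. Dropping the other bounded factors, we obtain an edge $\ed=(v_1,\ldots,v_s)$ and a color $c$ such that
\begin{equation}\label{edge}
\E_\bh\prod_{i\in S}g_c(\xi^*+\bh(v_i))\quad\text{is appreciable.}
\end{equation}
Here $S\subseteq[s]$ indexes the distinct coordinate functions $x_i$ on $\mathcal V$. By Lemma \ref{hyper}(a), the map $\LL\otimes\Q\to\mathcal V$ given by $\ed$ is onto. In particular, the $x_i$ with $i\in S$ are pairwise non-proportional on $\mathcal V$.

By (\ref{rank}), there are rational vectors $\bu_j'$ with $A\bu_j'=\bc_j$. There is also a basis $\bu_0,\bu_1,\ldots$ of $\ker A$ in which $\bu_0$ has no zero coordinate. Scale the $\bu_\alpha$ down, so that every integer point of $\mathcal V$ satisfies $\bx=\sum_\alpha y_\alpha\bu_\alpha+\sum_jn_j\bu_j'$ with integers $y_\alpha$. Then scale $\bu_0$ down further, so that all $u_{\alpha,i}/u_{0,i}$ and $u'_{j,i}/u_{0,i}$ are integers.

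Put $x_i^0=\xi^*+\bh_0(v_i)$, and let $n_j^0$ be $n_j^*$ plus the value $n_j(\ed)$ in $\bh_0$. Consider
$$
\bx=\bx^0+\sum_\alpha y_\alpha\bu_\alpha+\sum_j(n_j-n_j^0)\bu_j',
$$
where $y_\alpha/q$ and $(n_j-n_j^0)/q$ run over the integers in $[-C_1Y,C_1Y]$. The constant $C_1$ is standard and independent of $\epsilon$. All these points satisfy $A\bx=\bc_0+\sum_{j\geq1}n_j\bc_j$, and $\bx\equiv\bx^0\pmod W$ because $W^2\mid q$. For large $C_1$, the solutions sampled in (\ref{edge}) lie in this box. By the surjectivity just noted, their distribution has bounded density in it. So $\prod_{i\in S}g_c(x_i)$ has an appreciable average over the box.

When all variables but $y_0$ and $n_j$ are fixed, $x_i$ is a function of $y_0+a_in_j$ with $a_i=u'_{j,i}/u_{0,i}\in\Z$. Apply Lemma \ref{compare}, with $z_p=z_{\ed,j,p}$, for $j=1,\ldots,m$ in turn. The average remains appreciable after the substitutions $n_j=\psi_j(z_j)$, $z_j\in I_j'$.

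Now $x_i$ is $u_{0,i}$ times the form
$$
y_0+\sum_{\alpha\geq1}\frac{u_{\alpha,i}}{u_{0,i}}y_\alpha+\sum_j\frac{u'_{j,i}}{u_{0,i}}\big(\psi_j(z_j)-\psi_j(0)\big),
$$
plus a constant. These forms are distinct for $i\in S$. Together with $z_1,\ldots,z_m$, they make a standard pattern in the variables $(y_0,y_1,\ldots,z_1,\ldots,z_m)$. Our box is balanced for it, its steps divide $q$, and its sides have at least $N^{4d}$ terms.

If $\ZZ=\Lambda_{b_0,W_0}$, each $W_0I_j'+b_0$ is long. By Lemma \ref{insert} we may then insert the factors $g(W_0z_j+b_0)$, where $g$ is a model of $\lambda$. Finally, Lemma \ref{transfer} lets us replace each model, one at a time, by the function which it models. Thus
$$
\E\prod_{i\in S}f_c(x_i)\prod_{j=1}^m\lambda(W_0z_j+b_0)
$$
is appreciable, where the second product is omitted if $\ZZ=\Z^+$. The points at which two of the $x_i$, $i\in S$, coincide contribute $O(N^{-1}(\log N)^{O(1)})$. So (\ref{sys}) has a solution of the required kind in unlimited numbers. By transfer, it has arbitrarily large standard ones.\qed

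\section{Proof of Theorem \ref{deuber}}

Let $\FF$ be a pattern in $\ell$ variables, of degree at most $d$, and let $\XX_1,\ldots,\XX_r$ be the color classes. Put $m=(\ell-1)r+1$. Let $\GG$ be the pattern consisting of $t_1,\ldots,t_m$ and all forms
$$
x(t_{u_1},\ldots,t_{u_\ell}),\qquad x\in\FF,\quad 1\leq u_1<\cdots<u_\ell\leq m .
$$
Let $\GG_n$ be the set obtained from the forms of $\GG$ of level at most $n$ by putting $t_{n+1}=\cdots=t_m=0$. Its only form of level $n$ is $t_n$. Write $l(x)$ for the level of $x$.

We keep the notation of Section 2, now with
$$
q=W^{m+1},\qquad N_u=N^{5d(d+1)^{m-u}},\qquad I_u=W^u\,{}^*\Z\cap[N_u,2N_u],
$$
and $C_0=5d(d+1)^m$. Let $g_c$ be a model of $\lambda1_{\XX_c}$. Then $g=\sum_cg_c$ is a model of $\lambda$. For any standard positive integers $k_u$, the box
$$
B_n=k_1I_1\times\cdots\times k_nI_n
$$
is balanced for $\GG_n$. Indeed, if $x$ has level $u$, then $x(t)-t_u$ is $o(N_u)$ and is divisible by $k_uW^u$.

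We shall use Leibman's multiple recurrence theorem \cite{Leibman}. Let $\tau_1,\ldots,\tau_j$ generate a nilpotent group of measure-preserving maps of a probability space. Take finitely many expressions $\sigma(v)=\tau_1^{P_1(v)}\cdots\tau_j^{P_j(v)}$, where the $P_i$ are integer polynomials vanishing at $0$. Then for each set $S$ of positive measure, there is $v\geq1$ such that $\bigcap_\sigma\sigma(v)^{-1}S$ has positive measure.

\begin{Lem}\label{levels}
There are standard positive integers $k_1,\ldots,k_m$ and colors $c_1,\ldots,c_m$ such that, for each $n\leq m$,
$$
\E_{t\in B_n}\prod_{x\in\GG_n}g_{c_{l(x)}}(x(t)+1)\quad\text{is appreciable.}
$$
\end{Lem}
\begin{proof}
For $n=1$, take $k_1=1$ and use Lemma \ref{model}. Suppose that the choices have been made up to $n-1$. Then there are a standard $\delta>0$ and a set $S\subseteq B_{n-1}$ of appreciable density on which every factor belonging to $\GG_{n-1}$ is at least $\delta$.

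Write each $x\in\GG_n$ of level $u<n$ as
$$
x=x^\circ+\sum_{i=1}^dD_{x,i}(t_{u+1},\ldots,t_{n-1})\,t_n^i,\qquad x^\circ\in\GG_{n-1}.
$$
Fix $y\in I_n$, and for $t=(t_1,\ldots,t_{n-1})$ put
$$
\tau_{x,i}(t)=t+D_{x,i}(t)y^i\be_u,\qquad \sigma_x(v)=\tau_{x,1}^{v}\tau_{x,2}^{v^2}\cdots\tau_{x,d}^{v^d}.
$$
Then $x^\circ(\sigma_x(v)t)=x(t,vy)$.

Each $\tau_{x,i}$ permutes the lattice containing $B_{n-1}$ and moves $t_u$ by $o(N_u)$. So it preserves the Loeb measure on $B_{n-1}$. Assign to $t_u$ the degree $(d+1)^{n-u}$. Each $\tau_{x,i}$ adds to one variable a polynomial of lower degree. Hence the group generated by these maps acts faithfully, by unitriangular matrices, on the polynomials of degree at most $(d+1)^{n-1}$. It is therefore nilpotent.

By Leibman's theorem, there is a standard $v\geq1$ such that, for an appreciable proportion of $t\in B_{n-1}$, all points $\sigma_x(v)t$ lie in $S$. Thus
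$$
\Psi(vy)=\E_{t\in B_{n-1}}\prod_{x\in\GG_n,\ l(x)<n}g_{c_{l(x)}}(x(t,vy)+1)
$$
is appreciable. So the increasing internal sets
$$
\{y\in I_n:\ \Psi(vy)\geq1/K\text{ for some }1\leq v\leq K\},
$$
with $K$ standard, cover $I_n$. By saturation, one of them is all of $I_n$. Hence $\E_{y\in I_n}\Psi(k_ny)$ is appreciable for some standard $k_n$.

The progression $k_nI_n+1$ is long. By Lemma \ref{insert}, inserting the factor $g(t_n+1)$ changes this average over $B_n$ by $o(1)$. Since $g=\sum_cg_c$, some color $c_n$ has the required property.
\end{proof}

By the pigeonhole principle, there are $u_1<\cdots<u_\ell$ with $c_{u_1}=\cdots=c_{u_\ell}=c$. Take $n=m$ in Lemma \ref{levels} and drop the factors that we do not need. We find that
$$
\E_{t\in B_m}\prod_{x\in\FF}g_c\big(x(t_{u_1},\ldots,t_{u_\ell})+1\big)
$$
is appreciable. Give each form the weight $y\mapsto\nu(y+1)$. By Lemma \ref{transfer}, we can replace every $g_c$ by $\lambda1_{\XX_c}$. As before, the points at which two forms agree contribute $o(1)$. So for some $t$, the numbers $x(t_{u_1},\ldots,t_{u_\ell})+1$ are distinct unlimited primes of color $c$. Theorem \ref{deuber} follows by transfer.\qed

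\begin{proof}[Proof of Corollary \ref{onevar}]
Clearly (b) implies (a), and we saw in Section 1 that (a) implies (c). Assume (c), and let $A=(\ba_0\mid\cdots\mid\ba_s)$ have the blocks $C_1,\ldots,C_\ell$. Choose rational $\bv^{(l)}\in\ker A$ equal to $1$ on $C_l$ and to $0$ on the later blocks. Choose rational $\bu_j$, supported on the blocks preceding that of $\ba_0$, with $A\bu_j=\bc_j$. Put
$$
x_0=\sum_lt_lv_0^{(l)},\qquad\bx=\sum_lt_l\bv^{(l)}+\sum_{j=2}^dx_0^j\bu_j .
$$
The $0$-th coordinate of $\bx$ is $x_0$, so $\bx$ solves the system identically. For $\ba_i\in C_l$, the coordinate $x_i$ is a form of level $l$. Theorem \ref{deuber} now gives (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} D. Altman and M. Sawhney, \emph{On polynomial progressions via transference}, arXiv:2506.13010.
\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.
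\bibitem{BLM} J. M. Barrett, M. Lupini and J. Moreira, \emph{On Rado conditions for nonlinear Diophantine equations}, European J. Combin. \textbf{94} (2021), 103277.
\bibitem{Ber} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.
\bibitem{BJM} V. Bergelson, J. H. Johnson Jr. and J. Moreira, \emph{New polynomial and multidimensional extensions of classical partition results}, J. Combin. Theory Ser. A \textbf{147} (2017), 119--154.
\bibitem{CC} J. Chapman and S. Chow, \emph{Arithmetic Ramsey theory over the primes}, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2024.96.
\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.
\bibitem{Deuber} W. Deuber, \emph{Partitionen und lineare Gleichungssysteme}, Math. Z. \textbf{133} (1973), 109--123.
\bibitem{DL} M. Di Nasso and L. Luperi Baglini, \emph{Ramsey properties of nonlinear Diophantine equations}, Adv. Math. \textbf{324} (2018), 84--117.
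\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra, \emph{The polynomial multidimensional Szemer\'edi theorem along shifted primes}, Israel J. Math. \textbf{194} (2013), 331--348.
\bibitem{Gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. \textbf{42} (2010), 573--606.
\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.
\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.
\bibitem{GTmob} B. Green and T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.
\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.
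\bibitem{KS} A. Khalfalah and E. Szemer\'edi, \emph{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. \textbf{15} (2006), 213--227.
\bibitem{KMTT} B. Krause, H. Mousavi, T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for sets lacking polynomial progressions with shifted prime difference}, arXiv:2608.19525.
\bibitem{KKL} N. Kravitz, B. Kuca and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.
\bibitem{Le} T. H. L\^e, \emph{Partition regularity and the primes}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 439--441.
\bibitem{LW} T. H. L\^e and J. Wolf, \emph{Polynomial configurations in the primes}, Int. Math. Res. Not. (2014), 6448--6473.
\bibitem{Leibman} A. Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. \textbf{8} (1998), 853--931.
\bibitem{LP} H. Li and H. Pan, \emph{Two addition theorems on polynomials of prime variables}, arXiv preprint, 2007.
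\bibitem{LP2} H. Li and H. Pan, \emph{A Schur-type addition theorem for primes}, J. Number Theory \textbf{132} (2012), 117--126.
\bibitem{Rado} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--480.
\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.
\bibitem{TZ08} T. Tao and T. Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305.
\bibitem{TZ18} T. Tao and T. Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi \textbf{6} (2018), e1.
\end{thebibliography}

\end{document}
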